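\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
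\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\hV}{\widehat{\mathsf{V}}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\td}{\tilde{\mathsf{d}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quasi-Lisse $\cN=4$ Vertex Algebras from Hilbert Schemes]
{Quasi-Lisse $\cN=4$ Vertex Algebras from Hilbert Schemes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa, Kuwabara and M\"oller attach to the Hilbert scheme of $N$ points in
the plane a vertex operator superalgebra with small $\cN=4$ symmetry whose
associated variety is the symplectic quotient singularity of $S_N$. We give a
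short, self-contained proof of their theorem. A centraliser lemma on one chart
replaces the long free-field and BRST computations, and the associated variety
is found by comparing poles in one identity for the resolvent of a matrix. The
argument also gives simplicity and finite strong generation, and it corrects
two points in the original treatment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetric group $S_N$ acts by reflections on $\mathfrak h=\C^{N-1}$, and
\[
\cM_{S_N}=(\mathfrak h\oplus\mathfrak h^*)/S_N
\]
is a symplectic singularity \cite{Bea00}. Bonetti, Meneghelli and Rastelli
\cite{BMR19} predicted that it is the associated variety of a vertex operator
superalgebra with small $\cN=4$ superconformal symmetry. Under the 4D/2D
duality \cite{BLL15} this algebra should come from $\cN=4$ supersymmetric
Yang-Mills theory, so the prediction is an instance of the Higgs branch
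conjecture \cite{BR18}.

Arakawa, Kuwabara and M\"oller \cite{AKM23} construct such an algebra from
$M=\Hilb^N(\C^2)$. They extend $M$ to a symplectic supervariety $\tM$ (their
$M_{\mathcal V}$) and quantise the sheaf $\cJ=\pi_*\cO_{J_\infty\tM}$ of
functions on its arc space. We give a new proof of their main result.

\begin{maintheorem*}
Let $N\ge2$. The Hilbert scheme $M$ carries a sheaf $\cD'$ of $\hbar$-adic
vertex operator superalgebras of central charge $-3N^2$, with
$\gr\cD'\cong\cJ[[\hbar]]$, such that $\V=[\cD'(M)]^{\C^\times}$ has the
following properties.
\begin{enumerate}
\item $\V\cong\W\otimes\beta\gamma\otimes\SF$, where $\W$ is a conformal
extension of a quotient of the small $\cN=4$ superconformal algebra of central
charge $-3(N^2-1)$.
\item $X_\V\cong\C^{2N}/S_N$ and $X_\W\cong\cM_{S_N}$ as Poisson varieties.
\item $\V$ and $\W$ are of CFT-type and quasi-lisse.
\end{enumerate}
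\end{maintheorem*}

Here $\SF$ denotes the symplectic fermions, and $\gr\cD'\cong\cJ[[\hbar]]$ is
an isomorphism of sheaves of differential superalgebras. The proof also yields:

\begin{theorem*}
$\V$ and $\W$ are simple and finitely strongly generated.
\end{theorem*}

We depart from \cite{AKM23} in two places where this is necessary. First, the
theorem is asserted there for the BRST sheaf $\cD$, which quantises $\cJ$
together with its Poisson structure. But $\cD$ has an odd global section of
weight zero, and its algebra of global sections is
$\W\otimes\beta\gamma\otimes bc$ (Proposition~\ref{prop:split}). The subsheaf
$\cD'$ is obtained by replacing the constant factor $bc$ with $\SF\subset bc$.
This changes the classical bracket on that factor only, and it affects neither
$\W$ nor the associated variety. Second, Section~5.2 of \cite{AKM23} deduces
(2) from an embedding of the $C_2$-algebra into $\cO(\tM)$. The natural map is
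not injective (Remark~\ref{rem:kernel}), so one has to prove that its kernel is
nilpotent.

\medskip

Our main tool is Lemma~\ref{lem:cent}. It determines a section, up to a
differential polynomial in the traces $\Tr X^k$ of one matrix field $X$, from a
few contractions. We apply it first to obtain the $\cN=4$ relations and then to
compute the operator product expansion of $\Tr Y^3$ with $\Tr(s-X)^{-1}$, where
$Y$ is conjugate to $X$. The latter formula shows that the descendants of the
$\Tr X^k$ are strong generators. In the $C_2$-algebra it becomes an identity of
rational functions of $s$, whose poles determine the associated variety. We
need no quantum Darboux coordinates, no explicit coboundary relating two
conformal vectors, no Hochschild-Serre spectral sequence and no results on jet
schemes of singular varieties.

\medskip

The supervariety, the BRST complex, the chart and the $\cN=4$ generators are
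those of \cite{AKM23}, but no result of that paper is used. The sheaf
construction goes back to \cite{AKM15}; see \cite{CSYZ26} for other quivers.
Associated varieties of related algebras are determined in \cite{AFM26} for
abelian gauge groups and in \cite{ADS26} for classical groups acting on copies
of the vector representation. Our resolvent identity plays the part of the
Sugawara-type relation in \cite{AFM26}, and the full contraction in
Proposition~\ref{prop:simple} resembles the nondegeneracy condition in
\cite{ADS26}. The second half of that proposition is the usual argument with
Li's invariant form \cite{Li94}. The strong generators were predicted in
\cite{BLL15,BMR19}, and their operator products are studied in
\cite{BM25,GL25}. Strong generation for the BRST algebra of the gauge theory,
which is defined by a different complex, is the subject of \cite{He26}.
Producing all generators from modes of the lowest ones is a familiar device for
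$\mathcal W_\infty$-algebras \cite{Lin21}.

\subsection*{Outline}

Section~\ref{sec:hilb} describes $\tM$, and Section~\ref{sec:brst} constructs
$\cD$. In Section~\ref{sec:global} we define $\cD'$, prove (1) and show that
$\V$ and $\W$ are of CFT-type. Section~\ref{sec:gen} finds strong generators,
and Section~\ref{sec:var} computes the associated varieties.

\subsection*{Notation}

We work over $\C$ and follow \cite{Kac98} for vertex superalgebras and Wick's
theorem. We write $a(z)b\sim\sum_{n\ge0}a_{(n)}b\,z^{-n-1}$, and $a$ and $b$
\emph{commute} if this vanishes. An $\hbar$-adic vertex superalgebra is a flat,
complete $\C[[\hbar]]$-module that is a vertex superalgebra modulo each power
of $\hbar$. A sheaf of $\hbar$-adic vertex operator superalgebras is a sheaf of
these with a global conformal vector. CFT-type means that the weights lie in
$\frac12\Z_{\ge0}$, the weight spaces are finite-dimensional and
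$V_0=\C\mathbf 1$. We put $\cR_V=V/V_{(-2)}V$ and
$X_V=\Spec(\cR_V)_{\mathrm{red}}$, and call $V$ quasi-lisse if $X_V$ has
finitely many symplectic leaves \cite{AK18}.

\section{The Hilbert Scheme as a Supervariety}\label{sec:hilb}

In this section, we recall $\tM$ and the one chart on which we shall compute.

\subsection{Hamiltonian Reduction}

Let $G=\mathrm{GL}_N$, with Lie algebra $\fg$. Let $\fR$ be the superspace of
triples $(X,\gamma,\psi)$ consisting of an $N\times N$ matrix, an even column
vector and an odd column vector. The momenta on $T^*\fR$ are a matrix $Y$ and
row vectors $\beta,\phi$, with
\begin{equation}\label{eq:poisson}
\{Y_{ij},X_{kl}\}=\delta_{il}\delta_{jk},\qquad
\{\beta_i,\gamma_j\}=\{\phi_i,\psi_j\}=\delta_{ij}.
\end{equation}
The moment map is $\mu=[X,Y]+\gamma\beta+\psi\phi$. Let $\fX\subset T^*\fR$ be
the open set where $\gamma$ is cyclic for $X$ and $Y$. Where $N$ given words in
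$X,Y$, applied to $\gamma$, form a basis, this basis is an equivariant map to
$G$. So $\rho\colon\fX\to\fX/G$ is a Zariski locally trivial $G$-bundle. As the
action is free, $\mu$ is smooth on $\fX$, and
\[
\tM=(\mu^{-1}(0)\cap\fX)/G
\]
is a smooth symplectic supervariety. Its underlying variety is $M$, which is
irreducible, and the joint spectrum $(x_i,y_i)$ of $X,Y$ identifies the Poisson
algebra $\cO(M)$ with $\C[\C^{2N}]^{S_N}$ \cite{Nak99}.

In local \'etale coordinates, $\cJ$ is the polynomial superalgebra over $\cO_M$
in the odd coordinates and the derivatives of all coordinates. In particular,
its restriction maps to non-empty open sets are injective.

\subsection{The Cyclic Chart}

Let $U\subset M$ be the open set where $\gamma$ is cyclic for $X$ alone. There
we define invariant functions $p_k$ for $1\le k\le N$ and $\eta_k,\theta_k$ for
$0\le k<N$ by
\[
p_k=\Tr X^k,\qquad \eta_k=\phi X^k\gamma,\qquad
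\psi=\Theta\gamma\quad\text{with}\quad\Theta=\sum_k\theta_kX^k.
\]
The cyclic locus in $\fR$ is $G\times\C^{N|N}$, with coordinates $p_k,\theta_k$
on the second factor. Hence $\tM|_U=T^*\C^{N|N}$. The momentum of $\theta_k$ is
$\eta_k$, and we call that of $p_k$ $q_k$. Thus $\cJ(U)$ is the superalgebra of
differential polynomials in $p_k,q_k,\theta_k,\eta_k$.

We use four gradings, which we extend to a formal parameter $\hbar$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccccc}
 &X&Y&\gamma,\beta&\psi&\phi&\partial&\hbar\\\hline
\text{torus weight }t&\frac12&\frac12&\frac12&\frac12&\frac12&0&1\\
\text{weight }\Delta&\frac12&\frac12&\frac12&\frac12&\frac12&1&0\\
\text{spin }m&\frac12&-\frac12&0&0&0&0&0\\
\text{charge}&0&0&0&-1&1&0&0
\end{array}
\]
The \emph{height} is $\Delta-m$. It is $0$ for $p_k,\theta_k$ and $1$ for
$q_k,\eta_k,\partial$. Consequently
\begin{equation}\label{eq:ineq}
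m\le t\le\Delta\quad\text{on }\cJ(U).
\end{equation}
Since the $p_k$ have positive spin, each $(\Delta,m)$-component of $\cJ(U)$ is
finite-dimensional.

\section{BRST Reduction}\label{sec:brst}

In this section, we quantise $\cJ$ and pass to ordinary vertex superalgebras.

\subsection{Construction of the Sheaf}

Regard the coordinates of $T^*\fR$ as free fields, with contractions $\hbar/z$
times the brackets \eqref{eq:poisson}. Modulo any power of $\hbar$, Wick's
theorem expresses each $n$-product as a bidifferential operator. Identities
between such operators can be checked on polynomials, so the same formulae make
$\cO_{J_\infty\fX}[[\hbar]]$ a sheaf of $\hbar$-adic vertex superalgebras on
$\fX$ (cf.\ \cite{AKM15}). Matrix expressions such as $\Tr(X^2Y)$ denote
sections of this sheaf, so they are normally ordered as free fields.
Juxtaposition of named fields denotes the $(-1)$-product.

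The entries of $\mu$ are $\fg$-currents whose level is minus the Killing form,
because the contributions of $\gamma\beta$ and $\psi\phi$ cancel. This is the
condition for BRST reduction \cite{FGZ86}. Adjoin odd ghost matrices with
$\Psi_{ij}(z)\Phi_{kl}\sim\hbar\delta_{il}\delta_{jk}/z$, where $\Phi$ has
$t=\Delta=1$ and $\Psi$ has $t=\Delta=0$. The BRST current $Q$ is
$\Tr(\Psi\mu)$ plus the usual cubic ghost term, and $\hbar^{-1}Q_{(0)}$ is a
differential. For $O\subset\fX/G$ open, the relative complex $\cC(O)$ consists
of the $G$-invariant sections over $\rho^{-1}(O)$ in which $\Psi$ occurs only
through its derivatives.

Let $T$ be the free-field conformal vector for the weights $\Delta$, normalised
by $T_{(0)}=\hbar^2\partial$. It lies in $\cC$, and it is closed since $Q$ is
primary of weight one. Its central charge is $-(N^2+N)+N-2N^2=-3N^2$.

Call $O$, and also $O\cap M$, \emph{small} if $O$ is affine and $\rho$ is
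trivial over $O$. For example, $U$ is small.

\begin{lemma}
For small $O$, the cohomology of $\cC(O)/\hbar$ is $\cJ(O\cap M)$, placed in
degree zero.
\end{lemma}

\begin{proof}
Modulo $\hbar$, the differential is the sum of the Koszul differential
$\partial^n\Phi\mapsto\partial^n\mu$ and the Chevalley-Eilenberg differential.
Both preserve the number of derivatives, and for each value of this number the
double complex is bounded. As $\mu$ is smooth, the $\partial^n\mu_{ij}$ form a
regular sequence. Taking Koszul cohomology, which commutes with $G$-invariants,
therefore leaves the cochain complex of the pair $(\fg[[z]],\fg)$ with
coefficients in $\cO(J_\infty G)\otimes\cJ(O\cap M)$. This is $\cJ(O\cap M)$
tensored with the de Rham complex of the affine space $J_\infty G/G$. Now apply
the Poincar\'e lemma.
\end{proof}

By induction on $n$, the cohomology of $\cC(O)/\hbar^n$ also sits in degree
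zero, and it is an extension of $H^0(\cC(O)/\hbar^{n-1})$ by $\cJ(O\cap M)$. By
the five lemma, it is the space of sections over $O$ of the cohomology sheaf
$\mathcal H^0(\cC/\hbar^n)$, which is supported on $M$. Passing to the limit,
we obtain:

\begin{proposition}
$\cD=\varprojlim\mathcal H^0(\cC/\hbar^n)$ is a sheaf of $\hbar$-adic vertex
operator superalgebras of central charge $-3N^2$ on $M$, and
$\cD/\hbar\cD\cong\cJ$ as sheaves of vertex Poisson superalgebras. On small
open sets, every section of $\cJ$ lifts to $\cD$.
\end{proposition}

\subsection{Torus Action and Global Sections}

The substitution $w\colon(X,Y)\mapsto(Y,-X)$ preserves $\fX$, $Q$ and $T$, so
it acts on $\cD(M)$, reversing the spin. By \eqref{eq:ineq}, non-zero
homogeneous global sections therefore have $t\ge|m|$ and $\Delta\ge|m|$. The
charts defined by words are stable under the gradings, so modulo $\hbar^n$
every global section is a finite sum of homogeneous ones. A global section of
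fixed torus weight $t$ is itself such a finite sum, since its components are
determined modulo $\hbar^n$ once $n>t$.

By definition, $\hV=[\cD(M)]^{\C^\times}$ is the span of the torus-homogeneous
global sections modulo $\hbar-1$. Let $F$ be the span of the sections over $U$
that are homogeneous for all four gradings, modulo $\hbar-1$. Then
$\hV\subset F$ are vertex superalgebras, on which $L_n=T_{(n+1)}$ acts with
$L_0=\Delta$. The torus weight gives a filtration of $F$ with $\gr F=\cJ(U)$,
finite on each $(\Delta,m)$-component. We call the leading term of an element
its \emph{symbol}. As $\Delta\ge|m|$, the weights of $\hV$ are non-negative and
its weight spaces are finite-dimensional.

By \eqref{eq:ineq}, each $v\in\hV_\Delta$ is represented by a unique section of
torus weight $\Delta$. Modulo $\hbar$, this section contains no derivatives. We
obtain algebra homomorphisms
\begin{equation}\label{eq:ev}
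\ev\colon\cR_{\hV}\longrightarrow\cO(\tM)\longrightarrow
\cO(M)=\C[\C^{2N}]^{S_N}
\end{equation}
that respect the brackets of even elements. From now on $\hbar=1$, except when
we discuss sheaves.

\section{Structure of the Global Sections}\label{sec:global}

In this section, we prove the centraliser lemma and use it to find the $\cN=4$
symmetry and to split off the free fields.

\subsection{Basic Fields}

For $f\in\C[x]$, put
\begin{gather*}
P_f=\Tr f(X),\qquad \Omega_f=\Tr(f(X)\partial X),\qquad A_f=\Tr(f(X)Y),\\
B_f=\phi f(X)\gamma,\qquad C_f=-\beta f(X)\psi.
\end{gather*}
Consider a $G$-invariant function of the undifferentiated variables that
involves at most one member of each pair $(X,Y)$, $(\gamma,\beta)$,
$(\psi,\phi)$. It has no double contraction with $\mu$ or $T$, so it is a
primary cocycle. Hence $P_f,B_f,C_f\in\hV$ and $\theta_k\in F$. Set
\[
J^+=\tfrac12\Tr X^2,\qquad J^0=A_x,\qquad G^+=B_x,\qquad\tG^+=C_x,
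\]
and let $J^-,G^-,\tG^-$ be the images of $J^+,G^+,\tG^+$ under $w$. The
derivations $\nabla=J^-_{(0)}$, $\dd=G^-_{(0)}$ and $\td=\tG^-_{(0)}$ satisfy
\[
\partial P_f=\Omega_{f'},\qquad\nabla P_f=A_{f'},\qquad
\dd P_f=B_{f'},\qquad\td P_f=C_{f'}.
\]
So $\Omega_f,A_f\in\hV$ as well. On matrix expressions, $\nabla$ is the
derivation $X\mapsto Y$. Finally, put $E_f=\dd C_f$.

\begin{lemma}
The fields $P_f,B_f,C_f$ commute with one another, except that
\begin{equation}\label{eq:BC}
B_f(z)C_g\sim P_{fg}\,z^{-2}+\Omega_{f'g}\,z^{-1}.
\end{equation}
The derivations $\partial,\nabla,\dd,\td$ supercommute.
\end{lemma}

\begin{proof}
Wick's theorem gives \eqref{eq:BC} with the extra term
$-\Tr((fg)(X)\mu)z^{-1}$. This term is exact. Indeed, $\Tr(X^k\mu)$ is the
differential of $\Tr(X^k\Phi)$, because the double contraction with $Q(z)$ is
\[
z^{-2}\sum_{i+j=k-1}\bigl(\Tr X^i\,\Tr(X(z)X^j)-\Tr(X(z)X^i)\,\Tr X^j\bigr)=0.
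\]
Applying $w$, we see that the $0$-products of $J^-,G^-,\tG^-$ are multiples of
$\partial J^-$, whose zero mode vanishes.
\end{proof}

\subsection{A Centraliser Lemma}

Let $\cA=\C[p_1,\dots,p_N]$, and let $\cZ\subset\hV$ be the algebra of
differential polynomials in the $p_k$. It contains all $P_f$ and $\Omega_f$.
The $p_k,\eta_k,\theta_k$ commute except for
$\eta_k(z)\theta_l\sim\delta_{kl}/z$. As their symbols show, they generate a
subalgebra $K=\cZ\otimes(bc)^{\otimes N}$ of $F$. Note that
\begin{equation}\label{eq:disc}
\det(P_{x^{k+l}})_{0\le k,l<N}\neq0,
\end{equation}
since this is the discriminant of $X$.

\begin{lemma}\label{lem:cent}
\begin{enumerate}
\item The commutant of $\cZ$ in $F$ is $K$.
\item $C_g=\sum_k\bigl(P_{x^kg}\,\partial\theta_k
+k\,\Omega_{x^{k-1}g}\,\theta_k\bigr)$.
\item If $v\in K$ and $C_{g(n)}v=0$ for all $g$ and $n\ge1$, then $v$ involves
no $\eta_k$ or their derivatives. If moreover $v$ has charge zero, then
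$v\in\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v$ commutes with the $p_k$, its symbol involves no $\partial^nq_k$.
Subtract an element of $K$ with the same symbol and repeat.

(2) The only contraction of $C_g$ with $\theta_k$ is given by the odd vector
field $\xi$ that fixes $X,\psi$ and sends $\gamma$ to $-g(X)\Theta\gamma$.
Since $\Theta^2=0$, applying $\xi$ to $\psi=\Theta\gamma$ gives
$(\xi\Theta)\gamma=0$, that is, $\xi\theta_k=0$. So both sides of (2) commute
with all $p_k$ and $\theta_k$. By \eqref{eq:BC}, they have the same operator
product expansion with each $\eta_k$. Their difference is thus an odd element
of the centre $\cZ$ of $K$, hence zero.

(3) Suppose that $n-1\ge0$ is the highest order of a derivative of some
$\eta_k$ in $v$. By (2),
$C_{g(n)}v=-n\sum_kP_{x^kg}\,\theta_{k(n-1)}v$. Then \eqref{eq:disc} gives
$\theta_{k(n-1)}v=0$ for all $k$, a contradiction. The last claim holds because
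the $\theta_k$ have charge $-1$.
\end{proof}

To apply the lemma, take $g\in\C[x]$ with primitive $\hat g$, and write
$P=P_{\hat g}$ and $C=C_g$. Then:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
v&P_{(1)}v&P_{(0)}v&C_{(1)}v\\\hline
E_f&-P_{fg}&-\Omega_{fg'}&-C_{(fg)'}\\
\partial A_f&-P_{fg}&-\Omega_{(fg)'}&-C_{fg'}\\
C_fB_f-\Omega_fA_f&0&P_{fg}\Omega_f&P_{fg}C_f
\end{array}
\end{equation}
In each row $P_{(n)}v=C_{(n)}v=0$ for $n\ge2$. For the first row, apply $\dd$
to $P_{(n)}C_f=0$ to get $P_{(n)}E_f=-B_{g(n)}C_f$. Then apply $\td$, which
kills $E_f$. The other rows follow from \eqref{eq:BC} and the single
contractions $P(z)A_f\sim-P_{fg}/z$ and $C(z)A_f\sim-C_{fg'}/z$.

By Lemma~\ref{lem:cent}, \emph{an element of charge zero that is killed by
these higher modes is determined modulo $\cZ$ by its three entries for all
$g$.}

\subsection{Superconformal Symmetry}

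The small $\cN=4$ relations of central charge $c$ are as follows. The fields
$J^\pm,J^0$ are primary $\fsl_2$-currents of level $c/6$. The pairs $G^\pm$ and
$\tG^\pm$ are doublets of weight $3/2$, primary for $T$ and for the currents.
The fields within each doublet commute. Finally,
\begin{equation}\label{eq:GG}
G^-(z)\tG^+\sim-\tfrac c3z^{-3}+J^0z^{-2}
+\bigl(\tfrac12\partial J^0-T\bigr)z^{-1},
\end{equation}
which determines the remaining products by $\fsl_2$-covariance.

\begin{proposition}\label{prop:N4}
These relations hold in $\hV$ with $c=-3N^2$.
\end{proposition}

\begin{proof}
Wick's theorem gives everything except \eqref{eq:GG} at once. For instance,
$G^+(z)G^-\sim-(\phi\gamma)^2/z=0$. For \eqref{eq:GG}, take $g=kx^{k-1}$ in
\eqref{eq:table}. The entries of $\frac12\partial A_x-E_x$ are
\[
\tfrac k2P,\qquad(\tfrac k2-1)\partial P,\qquad\tfrac{k+1}2C.
\]
These are also the entries of $T$, as $P$ and $C$ are primary of weights
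$\frac k2$ and $\frac{k+1}2$. The difference lies in $\cZ$ and has weight $2$
and spin $0$, so it vanishes. This gives the simple pole
$G^-_{(0)}\tG^+=E_x$. The other two poles follow from
$[L_1,G^-_{(0)}]=G^-_{(1)}$ and $[L_2,G^-_{(0)}]=\frac32G^-_{(2)}$.
\end{proof}

The zero modes of the currents give an action of $\fsl_2$, with
$J^0_{(0)}=2m$.

\subsection{Splitting off the Free Fields}

Put $\vartheta=\Tr\Theta$, an odd primary section over $U$ of weight zero. With
$\hbar$ restored, Lemma~\ref{lem:cent}(2) says that
$C_1=\hbar\,\partial\vartheta$.

\begin{proposition}\label{prop:split}
The section $\vartheta$ extends to $M$. The pairs $(\Tr X,\Tr Y/N)$ and
$(B_1/N,\vartheta)$ generate commuting $\beta\gamma$- and $bc$-systems, and
$\hV=\W\otimes\beta\gamma\otimes bc$, where $\W$ is their commutant.
\end{proposition}

\begin{proof}
The global section $C_1$ vanishes modulo $\hbar$ on $U$, hence everywhere. So
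$\partial\vartheta$ extends to $M$. It now suffices to show, for small $U'$,
that $u\in\cD(U\cap U')$ extends to $U'$ if $\partial u$ does. Suppose that
$u\bmod\hbar$ has a pole $\zeta^{-k}a$ of order $k>0$ along a divisor with
local coordinate $\zeta$. Then its derivative has the non-zero leading term
$-k\zeta^{-k-1}(\partial\zeta)a$, which is impossible. So $u\bmod\hbar$ is
regular in codimension one, hence on $U'$. Subtract a lift, divide by $\hbar$
and repeat.

The operator product expansions are immediate, noting that $\Tr Y$ commutes
with $\partial\vartheta=-\beta\psi$ and hence with $\vartheta$. The last claim
is the Stone-von Neumann theorem (cf.\ \cite[Lemma~9.13]{Kac90}): if the
annihilation operators of a Weyl or Clifford algebra act locally nilpotently on
a module, and almost all of them kill any given vector, then the module is the
Fock space tensored with their joint kernel.
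\end{proof}

The same theorem applies to the Clifford algebra of $B_1$ and $\vartheta$
acting on $\cD/\hbar^n$, with annihilation operators $\hbar^{-1}B_{1(k)}$ and
$\hbar^{-1}\vartheta_{(k)}$ for $k\ge0$. Thus $\cD=\cD^\circ\hot bc_\hbar$ for
a subsheaf $\cD^\circ$. The fields $B_1$ and $C_1$ generate $\hbar$-adic
symplectic fermions $\SF_\hbar\subset bc_\hbar$, and we define
\[
\cD'=\cD^\circ\hot\SF_\hbar.
\]
This sheaf contains $T$, because the conformal vector of $bc_\hbar$ is
$C_1B_1/N$. Both $\SF_\hbar/\hbar$ and $bc_\hbar/\hbar$ are free differential
superalgebras on two odd generators, so
$\gr\cD'\cong\gr\cD\cong\cJ[[\hbar]]$. Moreover,
\[
\V=[\cD'(M)]^{\C^\times}=\W\otimes\beta\gamma\otimes\SF
=\ker\bigl(B_{1(0)}|_{\hV}\bigr).
\]
By \eqref{eq:BC}, $\V$ contains $P_f,B_f,C_f$ and their images under $w$, and
hence also $A_f$ and $E_f$.

\begin{lemma}\label{lem:cft}
$\W_0=\C\mathbf1$ and $L_1\W_1=0$. Hence the same holds for $\V$, and both
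algebras are of CFT-type.
\end{lemma}

\begin{proof}
Suppose that $v\in K$ is $\fsl_2$-invariant and that its symbol has no
derivatives. The symbol is determined by its restriction to
$X=\operatorname{diag}(x_i)$, $\gamma={}^t(1,\dots,1)$, an $S_N$-invariant
function of $x_i,\psi_i,\phi_i$. Now $v$ is killed by
$A_{f'(0)}=[\nabla,P_{f(0)}]$, which acts on this function as
$\sum_if'(x_i)\,\partial/\partial x_i$. So the function is independent of the
$x_i$.

An element of $\hV_0$ is $\fsl_2$-invariant, since $\Delta\ge|m|$. It has
height zero, so it is a polynomial in the $p_k,\theta_k$. The only
$S_N$-invariants in the exterior algebra on the $\psi_i$ are the combinations
of $1$ and $\sum\psi_i=\vartheta$. Therefore $\W_0=\C\mathbf1$.

As $L_1\colon\W_1\to\C\mathbf1$ preserves charge and commutes with $\fsl_2$, it
remains to show that an invariant $v\in\W_1$ of charge zero vanishes. The
symbols of height one and charge zero are spanned over $\cA$ by $q_k$,
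$\eta_k\theta_l$ and $\partial p_k$. Terms $\partial p_k$ have weight greater
than one. Terms $q_k$ are detected by $\ev(v)$, which is an
$\fsl_2$-invariant quadratic polynomial and so lies in
$(\Lambda^2\C^N)^{S_N}=0$. Hence $v\in K$. By the first paragraph, its symbol
is a combination of $\sum\phi_i\psi_i$ and $\sum\phi_i\sum\psi_j$, so
\[
v=\alpha\sum_k\eta_k\theta_k+\alpha'B_1\vartheta.
\]
From $J^0_{(0)}\eta_k=k\eta_k$ we get $J^0_{(1)}v=\alpha\binom N2\mathbf1$.
This is zero by $\fsl_2$-invariance, so $\alpha=0$. Then $v\in\W\cap bc$, and
$v=0$.
\end{proof}

We can now complete the proof of part (1) of the main theorem. The
non-negative modes of $\Tr X,\Tr Y,B_1,C_1$ send each $\cN=4$ generator $a$
into $\beta\gamma\otimes\SF$. Therefore $a=a'+a''$ with $a'\in\W$ and
$a''\in\beta\gamma\otimes\SF$. Here $T'$ is the conformal vector of $\W$, of
central charge $-3N^2+1+2$. For $n\ge0$ we have
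$a_{(n)}b=a'_{(n)}b'+a''_{(n)}b''$, so the $a'$ satisfy the $\cN=4$ relations
up to multiples of $\mathbf1$. The Jacobi identity fixes these multiples in
terms of the central charge: use $L_2$ as in Proposition~\ref{prop:N4} for the
odd fields, and $[J^0_{(1)},G^-_{(1)}]=-G^-_{(2)}$ for the level.

\section{Strong Generators}\label{sec:gen}

In this section, we show that $\V$ is strongly generated by the set
\[
\cS=\bigl\{\nabla^j\,\dd^{\epsilon}\,\td^{\epsilon'}\Tr X^k\bigm|
k\ge1,\ j\ge0,\ \epsilon,\epsilon'\in\{0,1\}\bigr\}.
\]

\subsection{Simplicity}

Let $\V'$ be the vertex subalgebra generated by $\cS$. It contains
$P_f,A_f,B_f,C_f,E_f$, all $\Tr Y^k$, and $T=\frac12\partial A_x-E_x$.

\begin{proposition}\label{prop:simple}
$\V'=\V$, and $\V$ is simple. Hence $\W$ is simple.
\end{proposition}

\begin{proof}
We first show that every non-zero $\V'$-submodule $I\subset\V$ contains
$\mathbf1$. Take a non-zero $v\in I$ of definite weight and spin and of minimal
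height. The modes $P_{f(n)}$ for $n\ge0$ and $A_{f(n)},B_{f(n)},C_{f(n)}$ for
$n\ge1$ lower the height, so they kill $v$. By Lemma~\ref{lem:cent}, $v$ is a
differential polynomial in the $p_k,\theta_k$, and the modes of $B_f$ exclude
derivatives of the $\theta_k$. The operators
$\eta_{k(0)}=\partial/\partial\theta_k$ preserve $I$ and the height, so we may
assume that $v\in\cZ$. If the highest derivative in $v$ had order $n\ge1$, then
\[
0=A_{f(n)}v=n!\sum_kk\,P_{x^{k-1}f}\,
\frac{\partial v}{\partial(\partial^np_k)}\quad\text{for all }f,
\]
contradicting \eqref{eq:disc}. So $v=v(X)$ is a homogeneous invariant
polynomial, say of degree $d$. Let $\bar v$ have the complex conjugate
coefficients. Then $\bar v(Y)\in\V'$, and the full contraction
$\bar v(Y)_{(d-1)}v=\bar v(\partial/\partial X)\,v$ is a positive multiple of
$\mathbf1$.

It remains to show that $\V'=\V$. By Lemma~\ref{lem:cft} and the representation
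theory of $\langle L_{-1},L_0,L_1\rangle$, both algebras are spanned by
derivatives of quasi-primary vectors. If $\V'\ne\V$, then in some weight
$\Delta$ the quasi-primary vectors of $\V'$ form a proper subspace of those of
$\V$. So there is a quasi-primary $0\ne b\in\V_\Delta$ with
$a_{(2\Delta-1)}b=0$ for all quasi-primary $a\in\V'_\Delta$. If $a$ is
quasi-primary of weight $\Delta'\neq\Delta$, with $\Delta+\Delta'\in\Z$, then
$L_1\V_1=0$ gives
\[
0=L_1a_{(\Delta+\Delta'-2)}b=(\Delta'-\Delta)\,a_{(\Delta+\Delta'-1)}b.
\]
Hence the span of all $a_{(n)}b$ with $a\in\V'$ and $n\in\Z$ has no component
of weight zero. But this span is the submodule generated by $b$
\cite[Proposition~4.5.6]{LL04}, so it contains $\mathbf1$, a contradiction.
\end{proof}

\subsection{A Resolvent Identity}

Let $r=(s-x)^{-1}=\sum_{k\ge0}x^ks^{-k-1}$, so that $r'=r^2$. Identities
involving $r$ are read coefficientwise in $s^{-1}$. Put $H=\frac13\Tr Y^3$.

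\begin{proposition}\label{prop:res}
Modulo $\cZ$, we have $H_{(n)}P_r\equiv0$ for $n\ge2$, and
\begin{align}
H_{(1)}P_r&\equiv P_rA_{r^2}+P_{r^2}A_r,\notag\\
H_{(0)}P_r&\equiv\nabla A_r+P_{r^2}(E_r+\partial A_r)
+C_{r^2}B_{r^2}-\Omega_{r^2}A_{r^2}.\label{eq:res}
\end{align}
\end{proposition}

\begin{proof}
Let $R=r(X)$, and let $D$ be the matrix of operators
$D_{ij}=\partial/\partial X_{ji}$. With matrix units $e_{ij}$, we have
$D_{ij}R=Re_{ji}R$. Hence $DP_r=R^2$ and $D^2P_r=\Xi$, where
$\Xi=\Tr(R)R^2+\Tr(R^2)R$. By Wick's theorem,
\[
H(z)P_r\sim\tfrac13\Tr(D^3)P_r\,z^{-3}+\Tr(\Xi Y)\,z^{-2}
+\bigl(\Tr(R^2Y^2)+\Tr(\Xi\,\partial Y)\bigr)z^{-1}.
\]
The first two claims follow, because $P_fA_g$ differs from the free-field
product by $-\Omega_{f'g}$. Since $\nabla A_r=\Tr(RYRY)$, the element
$u=H_{(0)}P_r-\nabla A_r$ is
\[
u=\kappa(Y,Y)+\Tr(\Xi\,\partial Y),\qquad
\kappa(Y,Y')=-\tfrac12\Tr([Y,R][Y',R]).
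\]
We compute its entries. Let $\cL=\kappa(D,D)-\Tr(\Xi D)$, with the derivatives
placed on the right. The single contraction of $P$ with $\kappa(Y,Y)$
vanishes, since $DP=g(X)$ commutes with $R$. So Wick's theorem gives
\[
P_{(1)}u=\Tr\cL\hat g(X),\qquad
P_{(0)}u=\Tr\bigl(\partial X\,\cL g(X)\bigr),\qquad
C_{(1)}u=-\beta\,(\cL g(X))\,\psi,
\]
and the higher modes kill $u$. We claim that
\begin{equation}\label{eq:L}
\cL g(X)=-P_{r^2}\,(2rg'+r^2g)(X)+P_{r^2g}\,R^2.
\end{equation}
By equivariance, it is enough to check this at $X=\operatorname{diag}(x_i)$
with distinct $x_i$. Write $r_i=r(x_i)$, and similarly $g_i$ and $g_i'$. Then
$\kappa(D,D)=\sum_{i<j}(r_i-r_j)^2D_{ij}D_{ji}$. As one sees on monomials,
$D_{ij}D_{ji}g(X)=g_{ij}e_{ii}+g_{ji}e_{jj}$ with
\[
g_{ij}=\frac{g_i'}{x_i-x_j}-\frac{g_i-g_j}{(x_i-x_j)^2}.
\]
Since $r_i-r_j=(x_i-x_j)r_ir_j$, the matrix $\cL g(X)$ is diagonal with entries
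\[
\sum_j\bigl((r_i-r_j)r_ir_jg_i'-r_i^2r_j^2(g_i-g_j)\bigr)
-(P_rr_i^2+P_{r^2}r_i)g_i'
=-P_{r^2}(2r_ig_i'+r_i^2g_i)+P_{r^2g}r_i^2.
\]
This proves \eqref{eq:L}. The entries of $u$ are therefore
\[
-2P_{r^2}P_{rg},\qquad
-P_{r^2}\Omega_{2rg'+r^2g}+P_{r^2g}\Omega_{r^2},\qquad
-P_{r^2}C_{2rg'+r^2g}+P_{r^2g}C_{r^2}.
\]
By \eqref{eq:table}, these are also the entries of
$P_{r^2}(E_r+\partial A_r)+C_{r^2}B_{r^2}-\Omega_{r^2}A_{r^2}$.
\end{proof}

\subsection{Closure of the Operator Products}

Let $\V^{d}$ be the span of the monomials
$a^1_{(-n_1)}\cdots a^l_{(-n_l)}\mathbf1$ with $a^i\in\cS$, $n_i\ge1$ and
$\sum\Delta(a^i)\le d$. Put $\V^\infty=\bigcup_d\V^d$. Then
$\cZ\subset\V^\infty$ and $\V^\infty\cap\V_\Delta\subset\V^\Delta$.

\begin{theorem}\label{thm:strong}
$\V=\V^\infty$. The elements of $\cS$ with $k\le N$ already strongly generate
$\V$.
\end{theorem}

\begin{proof}
The space $\V^\infty$ is stable under $\partial,\nabla,\dd,\td$. Both
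$\C[\partial]\cS$ and $\V^\infty$ are stable under $\fsl_2$, because
$J^+_{(0)}$ kills $P_f,B_f,C_f$ and sends $E_f$ to $-\Omega_f$. Call $a$
\emph{tame} if $a_{(n)}\cS\subset\V^\infty$ for all $n\ge0$. The tame elements
form an $\fsl_2$-module. By \eqref{eq:BC} and its image under $w$, the fields
\[
\Tr Y,\quad\Tr Y^2,\quad\Tr Y^3,\quad B_1,\quad C_1,\quad G^-,\quad\tG^-
\]
and their derivatives span a space stable under $\nabla,\dd,\td$. Their
non-negative modes send every $P_f$ into $\V^\infty$. For $\Tr Y^3$ this is
Proposition~\ref{prop:res}, and for the others it is immediate. By the Leibniz
rule they are tame. Hence so are $\Tr X$, $\Tr X^2$ and $\Tr X^3$.

We prove by induction on $e\in\frac12\Z_{\ge0}$ that, for all $a\in\cS$,
\begin{equation}\label{eq:ind}
a_{(n)}\V^d\subset\V^{\Delta(a)+d-1}\qquad\text{if }n\ge0
\text{ and }\Delta(a)+d\le e.
\end{equation}
Assume this for all values smaller than $e$. Expanding the modes of a monomial
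in the modes of its factors, we get $u_{(n)}\V^d\subset\V^{d'+d}$ for
$u\in\V^{d'}$, $n\in\Z$ and $d'+d<e$. If $a$ is tame and $b\in\cS$, then
$a_{(j)}b\in\V^{\Delta(a)+\Delta(b)-1}$ for $j\ge0$. So the formula
\[
a_{(n)}b_{(-l)}v=\pm b_{(-l)}a_{(n)}v
+\sum_{j\ge0}\binom nj(a_{(j)}b)_{(n-l-j)}v
\]
gives \eqref{eq:ind} for tame $a\in\cS$. This covers the elements with $k=1$,
which are $\Tr X,\Tr Y,B_1,C_1,\partial\Tr Y$. Next, if \eqref{eq:ind} holds
for two elements $a,b$ of weight at least one, then it holds for $a_{(0)}b$,
because $(a_{(0)}b)_{(n)}=[a_{(0)},b_{(n)}]$. Since
\[
(\Tr X^3)_{(0)}\nabla\Tr X^k=-3k\Tr X^{k+1},
\]
every element of $\cS$ with $k\ge2$ is a multiple of an iterated $0$-product of
the tame elements $J^\pm,G^-,\tG^-,\Tr X^3$. This completes the induction.

Thus $\V^\infty$ is stable under all modes of $\cS$, and it equals $\V$ by
Proposition~\ref{prop:simple}. Every $\Tr X^k$ lies in $\cA$. By the Leibniz
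rule, the elements with $k\le N$ therefore generate $\cR_\V$, which means that
they strongly generate $\V$.
\end{proof}

As $\cR_\W$ is a quotient of $\cR_\V$, the algebra $\W$ is also finitely
strongly generated.

\section{Associated Variety}\label{sec:var}

In this section, we deduce the rest of the main theorem from \eqref{eq:res}.

\begin{theorem}\label{thm:var}
The map $\ev$ induces an isomorphism of Poisson algebras
$(\cR_\V)_{\mathrm{red}}\cong\C[\C^{2N}]^{S_N}$.
\end{theorem}

\begin{proof}
We have $\ev(\nabla^jP_f)=\sum_if^{(j)}(x_i)y_i^j$. These polarised power sums
generate $\C[\C^{2N}]^{S_N}$ \cite{Wey39}, so $\ev$ is surjective on $\cR_\V$.
It remains to show that every minimal prime $\mathfrak p$ of $\cR_\V$ contains
its kernel.

Odd elements lie in $\mathfrak p$. A derivation of a finitely generated
commutative $\C$-algebra preserves its minimal primes \cite{Sei67}. So the even
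derivations $\nabla$ and $\tau=H_{(0)}$ act on $\cR_\V/\mathfrak p$, and they
extend to an algebraic closure $\Bbbk$ of its field of fractions. Over $\Bbbk$,
factor $\chi=\det(s-X)\in\cA[s]$ as $\prod_a(s-x_a)^{n_a}$ with distinct $x_a$,
and put $y_a=\nabla x_a$. Then $P_f=\sum n_af(x_a)$ and
$A_f=\sum n_af(x_a)y_a$ in $\Bbbk$.

The element of $\cZ$ omitted from \eqref{eq:res} has height two, so it vanishes
in $\cR_\V$, as do $\partial A_r$ and $\Omega_{r^2}$. Over $\Bbbk$, the
identity thus reads $\tau P_r-\nabla A_r=E_rP_{r^2}$, that is,
\begin{equation}\label{eq:poles}
\sum_an_a\Bigl(\frac{\tau x_a-y_a^2}{(s-x_a)^2}-\frac{\nabla y_a}{s-x_a}\Bigr)
=E_r\sum_a\frac{n_a}{(s-x_a)^2}.
\end{equation}
On the other hand, $\chi C_r=-\td\chi$. Applying $\dd$ and discarding products
of odd elements gives $E_r=-(\dd\td\chi)/\chi$. So $E_r$ is a rational function
of $s$ that vanishes at infinity and can have poles only at the $x_a$. In
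\eqref{eq:poles}, it multiplies a function with a double pole at each $x_a$,
and the product has at most double poles. Hence $E_r$ has no poles, and
$E_r=0$. The residues in \eqref{eq:poles} now give $\nabla y_a=0$.
Consequently,
\[
\nabla^jE_f=0\quad\text{and}\quad
\nabla^jP_f=\sum_an_af^{(j)}(x_a)y_a^j\quad\text{in }\Bbbk.
\]
As $\mathfrak p$ was arbitrary, the $\nabla^jE_f$ are nilpotent, so $\ev$ kills
them too. By Theorem~\ref{thm:strong}, $\cR_\V$ is generated by the
$\nabla^jP_f$, the $\nabla^jE_f$ and odd elements. Therefore $\cR_\V\to\Bbbk$
is $\ev$ followed by evaluation at the $\Bbbk$-point $\sum_an_a[(x_a,y_a)]$ of
$\C^{2N}/S_N$. In particular, $\mathfrak p$ contains the kernel of $\ev$.
\end{proof}

Since $\cR_{\SF}$ and $\cR_{bc}$ are generated by odd elements,
\[
(\cR_{\hV})_{\mathrm{red}}=(\cR_\V)_{\mathrm{red}}
=(\cR_\W)_{\mathrm{red}}\otimes\C[\Tr X,\Tr Y].
\]
So $(\cR_\W)_{\mathrm{red}}$ is the Poisson centraliser of $\sum x_i$ and
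$\sum y_i$ in $\C[\C^{2N}]^{S_N}$. This is the algebra $\C[\cM_{S_N}]$ of
translation-invariant functions. Both $\C^{2N}/S_N$ and $\cM_{S_N}$ are
symplectic singularities \cite{Bea00}, and these have finitely many symplectic
leaves \cite{Kal06}. This completes the proof of the main theorem.

\begin{remark}\label{rem:kernel}
The first map in \eqref{eq:ev} is not injective, even on $\cR_\W$. The
conformal vector $T'$ of $\W$ has weight two but is represented by a section of
$\cD$ of torus weight one, so it maps to zero. On the other hand,
Theorem~\ref{thm:strong} gives $\W_{1/2}=0$, so the weight-two part of
$\W_{(-2)}\W$ is $\partial\W_1$. This does not contain $T'$, because $L_1T'=0$
while $L_1\partial=2$ on $\W_1$.
\end{remark}

\end{document}
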